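\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\bM}{\mathbf M}
\newcommand{\bC}{\mathbf C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\one}{\mathbf 1}
\newcommand{\sub}{\subseteq}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{On the number of independent sets and colorings in odd tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

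\begin{abstract}
We determine, up to a factor $1+o(1)$, the number of independent sets in the discrete torus $\Z_m^n$ for every fixed odd $m$. This answers a question of Jenssen and Keevash, and for $m=3$ it proves a conjecture of Arras and Joos. The same theorem gives the asymptotic number and the typical structure of proper $q$-colorings of odd tori for every $q\ge3$. The proof combines a stability theorem for independent sets with optimal exponent, a container lemma based on local edge counting similar to that of Jenssen, Park and Sarantis, and the cluster expansion.
\end{abstract}

\maketitle

\section{Introduction}

The \textit{discrete torus} $\Z_m^n$ is the graph in which two vectors are adjacent if they differ by $\pm1 \pmod m$ in one coordinate and agree in the others. We write $i(G)$ for the number of independent sets of a graph $G$, and $c_q(G)$ for the number of its proper $q$-colorings. In 1983, Korshunov and Sapozhenko \cite{KS} proved that the hypercube satisfies $i(\Z_2^n)=(2\sqrt e+o(1))2^{2^{n-1}}$. Sapozhenko's second proof \cite{Sap} (see \cite{Gal19}) is one of the origins of the graph container method.

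Asymptotics for $c_3(\Z_2^n)$ and $c_4(\Z_2^n)$ were later found by Galvin \cite{Gal03} and by Kahn and Park \cite{KP4}, and Engbers and Galvin \cite{EG} described the rough structure of homomorphisms from even tori. Jenssen and Perkins \cite{JP} refined the Korshunov--Sapozhenko theorem by means of the cluster expansion. Jenssen and Keevash \cite{JK} then obtained asymptotic formulas for $i(\Z_m^n)$, $c_q(\Z_m^n)$ and all other homomorphism counts, for every fixed \textit{even} $m$.

These proofs depend on the bipartition of the torus. Jenssen and Keevash asked what happens for odd $m$, where even the number of independent sets in $\Z_3^n$, the Cartesian power of a triangle, was unknown (see also \cite{CEGK}). Arras and Joos \cite{AJ} proved a lower bound on $i(\Z_3^n)$ and conjectured that it is asymptotically tight. They also gave a less precise lower bound for larger odd $m$, and computed initial terms of the cluster expansion for $m=5,7$. They left the upper bound open, and named the lack of a suitable isoperimetric inequality as one of the obstacles. In this paper we prove their conjecture, and we count both independent sets and proper colorings for every odd $m$.

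To see the difficulty, let $m=3$ and let $M$ be a maximum independent set. One expects a typical independent set to lie almost entirely inside some such $M$, so one would like to apply the container method between $X=\Z_3^n\setminus M$ and $M$. Sapozhenko's argument needs all degrees in $X$ to be at least all degrees in $M$. Jenssen, Park and Sarantis \cite{JPS}, in their work on antichains in $\{0,1,2\}^n$, weakened this to
\begin{equation}\label{eq:local}
d(x)\ge d(y)\quad\text{whenever $x\in X$ is adjacent to $y\in M$.}
\end{equation}
In our bipartite graph the degrees are $n$ in $X$ and $2n$ in $M$, so \eqref{eq:local} fails on every edge, and subsets of $X$ need not expand into $M$ at all. One has to use the edges inside $X$. Moreover, $M$ can be chosen in exponentially many ways, and one has to exclude independent sets that follow different choices in different regions.

\subsection{Main results and strategy}
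Throughout, $m=2k+1\ge3$ is fixed, $V=\Z_m^n$ and $n\to\infty$. The independence number of $\Z_m^n$ is $\alpha:=km^{n-1}$.

\begin{theorem}\label{thm:ind}
We have
\[
i(\Z_3^n)=\left(1\pm e^{-\Omega(n)}\right)\,3\cdot 2^{n-1}\cdot 2^{3^{n-1}}\exp\left[(3/2)^{n-1}\right].
\]
For odd $m\ge5$,
\[
i(\Z_m^n)=m\,2^{n-1}\cdot 2^{\alpha}\exp\left[\left(\frac m2\right)^{n-1}+\frac{2n^2-4n+m-5}{8}\left(\frac m4\right)^{n-1}+O\left(n^{18}\left(\frac m8\right)^n\right)\right].
\]
\end{theorem}

The first formula is the conjecture of Arras and Joos. The second is accurate to a factor $1+o(1)$ for $m=5,7$. For larger $m$, Theorem \ref{thm:main} below supplies the remaining terms. For colorings we have, for example, the following.

\begin{theorem}\label{thm:col}
Up to factors $1\pm e^{-\Omega(n)}$,
\begin{align*}
c_4(\Z_3^n)&=18\cdot2^n\cdot 2^{3^{n-1}}\exp\left[\tfrac43(3/2)^n\right],\\
c_5(\Z_3^n)&=45\cdot2^n\cdot 4^{3^{n-1}}\exp\left[2(3/2)^n\right],\\
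c_6(\Z_3^n)&=90\cdot4^n\cdot 8^{3^{n-1}}\exp\left[2(3/2)^n\right].
\end{align*}
\end{theorem}

We treat both problems in one model. Fix an integer $q\ge1$ and a real $b\ge0$. A \textit{configuration} is a map $\chi:V\to\{0,1,\dots,q\}$ such that $\chi^{-1}(c)$ is independent for every $c\in[q]=\{1,\dots,q\}$. Its weight is $b^{|\chi^{-1}(0)|}$, where $0^0=1$, and $Z$ denotes the total weight of all configurations. The case $q=1$ is the hard-core model at fugacity $1/b$. In particular $Z=i(\Z_m^n)$ if $q=b=1$, and $Z=c_q(\Z_m^n)$ if $b=0$. We assume that $b>0$ or $qk>m$, so that
\[
\xi:=1-\frac1{b+\lceil qk/m\rceil}\in(0,1).
\]
This excludes only the trivial counts $c_1(\Z_m^n)=c_2(\Z_m^n)=0$ and $c_3(\Z_3^n)=3\cdot 2^n$.

For a tuple $\bC=(C_1,\dots,C_q)$ of subsets of $V$, put $a_\bC(v)=|\{c:v\in C_c\}|$. A \textit{phase} is a tuple $\bM=(M_1,\dots,M_q)$ of maximum independent sets such that $a_\bM(v)\in\{\lfloor qk/m\rfloor,\lceil qk/m\rceil\}$ for all $v$. Phases exist and are described in Lemma \ref{lem:phases}. Since $a_\bM$ has average $qk/m$, the number
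\[
W:=\prod_{v\in V}(b+a_\bM(v))
\]
is the same for all phases. A vertex $v$ is a \textit{defect} of $\chi$ relative to $\bM$ if $\chi(v)\neq0$ and $v\notin M_{\chi(v)}$. In \eqref{eq:Tj} we define $T_j(\bM)$ as an explicit finite sum over clusters of $j$ defects.

\begin{theorem}\label{thm:main}
For every fixed integer $j\ge1$,
\[
Z=W\sum_{\bM}\exp\left[T_1(\bM)+\dots+T_{j-1}(\bM)+O\left(n^{6j}(m\xi^j)^n\right)\right],
\]
where the sum is over all phases. In particular, the error term is $e^{-\Omega(n)}$ if $m\xi^j<1$.
\end{theorem}

\begin{theorem}\label{thm:structure}
Suppose that $m\xi^j<1$, and choose a configuration $\chi$ with probability proportional to its weight. With probability $1-e^{-\Omega(n)}$, there is exactly one phase relative to which $\chi$ has at most $m^n/n$ defects, and every $2$-linked set of these defects has fewer than $j$ vertices.
\end{theorem}

Here a set is \textit{$h$-linked} if it becomes connected when vertices at distance at most $h$ are joined. For instance, almost every independent set in $\Z_3^n$ consists of a subset of a maximum independent set and some further vertices at pairwise distance at least $3$.

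All of these results rest on the following stability theorem. For $C\sub V$, let $\dist(C)$ be the minimum of $|C\sd M|$ over all maximum independent sets $M$.

\begin{theorem}\label{thm:stab}
For every odd $m\ge 3$ and every $\beta>1/2$ there is a constant $K$ such that, for all $n\ge1$, every independent set $J$ in $\Z_m^n$ satisfies
\[
\dist(J)\le Kn^{\beta}(\alpha-|J|).
\]
\end{theorem}

The statement is false for $\beta<1/2$ (Remark \ref{rem:sharp}). We use the theorem twice: first to show that almost all of the weight lies near some phase, and then to show that large linked sets of defects are unlikely. The cluster expansion takes care of the small ones.

\subsection{Methods}

\subsubsection{Graph containers and cluster expansion}
We follow the scheme of \cite{JP,JK,JPS}, in which a container lemma is used to prove convergence of a cluster expansion. Suppose that a set of defects is approximated from outside by $S\sub X$, and its neighborhood from inside by $F\sub M$. The argument requires that $|S|$ be not much larger than $|F|$. As in \cite[Section 4]{JPS}, this needs no global comparison of degrees: a local double count bounds $|S|-|F|$ in terms of the number of edges that escape from the pair. In \cite{JPS} the count is made edge by edge, using \eqref{eq:local}. We make it on each axis-parallel cycle, and we count the edges inside $S$ as well. The result (Proposition \ref{prop:local}) is
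\begin{equation}\label{eq:SF}
|S|\le|F|+\frac{e(S,M\setminus F)+e(S)}{n}.
\end{equation}
Given \eqref{eq:SF}, we build containers by a covering step as in \cite{Sap}, followed by the algorithm of Kleitman and Winston \cite{KW}. For colorings we do this for each color separately.

\subsubsection{Isoperimetric inequalities}
Specifying a container costs $O(\ln^2n/n)$ per vertex on the logarithmic scale, so it is essential that Theorem \ref{thm:stab} holds with some $\beta<1$. We prove it by induction on the dimension with a concave potential, a technique that comes from the isoperimetric inequalities of Talagrand \cite{Tal93} and Bobkov \cite{Bob} for the cube. The inductive step succeeds unless $J\sd M$ is noticeably correlated with every coordinate. We rule this out by applying the inductive hypothesis a second time, in dimension about $n^{3/4}$.

\subsection{Organization}
Section \ref{sec:prelim} contains the standard tools. Theorem \ref{thm:stab} is proved in Section \ref{sec:iso} and the container lemma in Section \ref{sec:cont}. Section \ref{sec:red} reduces the problem to configurations near a phase, and Section \ref{sec:near} counts those, proving Theorems \ref{thm:main} and \ref{thm:structure}. The computations for Theorems \ref{thm:ind} and \ref{thm:col} are in Section \ref{sec:comp}.

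\section{Preliminaries}\label{sec:prelim}

We write $N(\cdot)$ for neighborhoods in the torus, $e(C)$ for the number of edges inside $C$, and $e_1,\dots,e_n$ for the unit vectors. The torus is $2n$-regular, and two distinct vertices have at most two common neighbors. A \textit{line} is a set $\{x+te_i:t\in\Z_m\}$; it induces an $m$-cycle. Implicit constants may depend on the fixed parameters, but never on $n$ or on the phase.

We use the standard fact (see \cite{Gal19}) that in a graph of maximum degree $\Delta$, a vertex lies in at most $(e\Delta)^{t-1}$ connected sets of size $t$. Thus a vertex of the torus lies in at most $(4en^2)^{t-1}$ $2$-linked sets of size $t$, and in $n^{O(t)}$ $6$-linked sets of size $t$.

\subsection{Tools from probability}
Let $\mu$ be the uniform measure on $\Z_m^n$. For $f:\Z_m^n\to\mathbb R$, let $\sigma_i(f)$ be the standard deviation of $\E[f\mid x_i]$. Each $\sigma_i$ is a seminorm. By Bessel's inequality,
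\begin{equation}\label{eq:bessel}
\sum_i\sigma_i(f)^2\le\E f^2.
\end{equation}
We also need a weak form of the level-one inequality (compare \cite{Tal96}).

\begin{lemma}\label{lem:level1}
For every $p\ge2$ there is $C_p$ such that, if $E\sub\Z_m^n$ and $|f|\le\one_E$, then
\[
\sum_i\sigma_i(f)\le C_p\sqrt{mn}\,\mu(E)^{1-1/p}.
\]
\end{lemma}

\begin{proof}
Put $u_i=(\E[f\mid x_i]-\E f)/\sigma_i(f)$, with $u_i=0$ if $\sigma_i(f)=0$. The $u_i$ are independent, have mean zero, and satisfy $|u_i|\le\sqrt m$. Integrating Hoeffding's inequality gives $\|\sum_i u_i\|_p\le C_p\sqrt{mn}$. Since $\sum_i\sigma_i(f)=\E[f\sum_iu_i]$, the lemma follows from H\"older's inequality.
\end{proof}

\subsection{Polymer models and cluster expansion}
Let $\cP$ be a finite set of \textit{polymers} with weights $w(\gamma)\ge0$ and a symmetric compatibility relation $\sim$, where $\gamma\nsim\gamma$ for all $\gamma$. Put $\Xi=\sum_\Lambda\prod_{\gamma\in\Lambda}w(\gamma)$, the sum being over all sets $\Lambda$ of pairwise compatible polymers, including the empty set.

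A \textit{cluster} is a nonempty sequence $\Gamma=(\gamma_1,\dots,\gamma_t)$ of polymers for which the graph $H_\Gamma$ on $[t]$, with $i\neq i'$ adjacent when $\gamma_i\nsim\gamma_{i'}$, is connected. Its weight is
\[
w(\Gamma)=\frac1{t!}\sum_{H}(-1)^{e(H)}\prod_{i=1}^tw(\gamma_i),
\]
where $H$ ranges over the connected spanning subgraphs of $H_\Gamma$. We write $\Gamma\nsim\gamma$ if $\gamma_i\nsim\gamma$ for some $i$.

\begin{theorem}[Koteck\'y and Preiss \cite{KoP}]\label{thm:KP}
Suppose that $f,\psi:\cP\to[0,\infty)$ satisfy
\[
\sum_{\gamma'\nsim\gamma}w(\gamma')e^{f(\gamma')+\psi(\gamma')}\le f(\gamma)\quad\text{for all }\gamma\in\cP.
\]
Then $\ln\Xi=\sum_\Gamma w(\Gamma)$, the series converges absolutely, and for every $\gamma\in\cP$,
\[
\sum_{\Gamma\nsim\gamma}|w(\Gamma)|\,e^{\sum_i\psi(\gamma_i)}\le f(\gamma).
\]
\end{theorem}

\section{Isoperimetry}\label{sec:iso}

\subsection{Maximum independent sets}
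Let $P=\{1-k,3-k,\dots,k-1\}\sub\Z_m$. Then $P=-P$, and $P$ meets every edge of the cycle $\Z_m$ exactly once, except that it misses the edge $\{k,-k\}$. The maximum independent sets of the cycle are the $m$ translates of $P$, and those disjoint from $P$ are $P+1$ and $P-1$.

A \textit{form} is a map $\ell(x)=s_0+\sum_{i=1}^n s_ix_i$ with $s_0\in\Z_m$ and $s_1,\dots,s_n\in\{\pm1\}$. Two forms are \textit{parallel} if their linear parts agree up to a global sign, and we use the same word for the corresponding sets $\ell^{-1}(P)$. If $\ell$ and $\ell'$ are not parallel, then their linear parts have a $2\times2$ minor equal to $\pm2$, which is a unit. Hence
\begin{equation}\label{eq:indep}
(\ell,\ell')\text{ is uniformly distributed on $\Z_m^2$ when $\ell,\ell'$ are not parallel.}
\end{equation}
Part (a) of the next lemma is known (see \cite{AJ}, and \cite{PT} for $m=3$), but we include the short proof.

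\begin{lemma}\label{lem:max}
Let $n\ge1$.
\begin{enumerate}
\item[(a)] The maximum independent sets of $\Z_m^n$ have size $\alpha$, and they are the sets $\ell^{-1}(P)$ with $\ell$ a form. Such a set determines $\ell$ up to sign. Hence there are $2^{n-1}$ parallel classes, each with $m$ members.
\item[(b)] Distinct maximum independent sets $M,M'$ satisfy $\mu(M\sd M')\ge1/m$.
\item[(c)] Any maximum independent sets $M,M'$ satisfy $\sum_i\sigma_i(\one_{M\sd M'})\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) An independent set has at most $k$ vertices on each line, and $\ell^{-1}(P)$ is independent with exactly $k$. Let $M$ be independent of size $\alpha$. Then $M=\{(y,x_n):f(y)+x_n\in P\}$ for a unique $f:\Z_m^{n-1}\to\Z_m$, and $f$ changes by $\pm1$ along every edge. The $m$ increments around a line add up to an odd multiple of $m$, so they are all equal. If two adjacent lines in direction $i$ had opposite increments, then $f(y+e_h+te_i)-f(y+te_i)$ would be a constant plus or minus $2t$. It would then vanish for some $t$, which is impossible. So the increment depends only on the direction, and $f(y)+x_n$ is a form. It is the only form for $M$ with $s_n=1$, and its negative is the only one with $s_n=-1$.

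(b) This is clear if $M$ and $M'$ are parallel. Otherwise \eqref{eq:indep} gives $\mu(M\sd M')=2k(k+1)/m^2\ge4/9$.

(c) Let $s_i$ and $s_i'$ be the coefficients of the two forms, and split the coordinates into two groups according to the sign of $s_is_i'$. If $i\ne h$ are in the same group, then translation by $s_ie_i-s_he_h$ preserves both forms and changes $x_i$ by $\pm1$, so $\sigma_i(\one_{M\sd M'})=0$. At most two coordinates are alone in their group, and each contributes at most $1/2$.
\end{proof}

\begin{observation}\label{obs:near}
If $M$ is a maximum independent set and $|C\setminus M|\le m^{n-1}/4$, then $\dist(C)\ge|C\setminus M|$.
\end{observation}

Indeed, any other maximum independent set $M'$ satisfies $|M'\setminus M|\ge m^{n-1}/2$ by Lemma \ref{lem:max}(b), and so $|M'\setminus C|\ge m^{n-1}/4$.

\subsection{Proof of Theorem \ref{thm:stab}}
We may assume that $\beta<1$. Fix $p\ge 2$ with $\beta':=\beta(1-1/p)>1/2$, and let $\eta=1/(8m^2)$. Define $\Phi:[0,1]\to\mathbb R$ by requiring that $\Phi(0)=0$, that $\Phi'=1$ on $[0,\eta/2]$, that $\Phi'=0$ on $[\eta,1]$, and that $\Phi'$ is linear in between. Then $\Phi$ is concave and nondecreasing, and for all $u,v\in[0,1]$,
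\begin{equation}\label{eq:Phi}
\frac{\eta u}2\le\Phi(u)\le\eta,\qquad \Phi(v)\ge\Phi(u)+\Phi'(u)(v-u)-\frac{(v-u)^2}{\eta}.
\end{equation}
For an independent set $J$ in $\Z_m^n$, put $d(J)=\dist(J)/m^n$ and $\epsilon(J)=k/m-\mu(J)$. By \eqref{eq:Phi}, it suffices to find $K_0$ such that, in every dimension $n$,
\begin{equation}\label{eq:claim}
\Phi(d(J))\le K_0n^\beta\epsilon(J).
\end{equation}
Let $n_0$ be large in terms of $m,\beta,p$, and put $K_0=m^{n_0}$. None of the requirements on $n_0$ below involves $K_0$. If $\epsilon(J)=0$ then $d(J)=0$, and otherwise $\epsilon(J)\ge m^{-n}$. So \eqref{eq:claim} holds for $n\le n_0$.

Suppose that $J$ is a counterexample in the smallest possible dimension $n>n_0$. Choose $L$ coordinates, where $1\le L<n$, and fix the others to a uniformly random value $y$. The section $J_y\sub\Z_m^L$ is independent, and $\E_y\epsilon(J_y)=\epsilon(J)$. By the minimality of $n$,
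\begin{equation}\label{eq:sections}
\E_y\Phi(d(J_y))\le K_0L^\beta\epsilon(J)<(L/n)^\beta\,\Phi(d(J)).
\end{equation}
Note that sections of maximum independent sets are maximum independent sets.

\medskip\noindent\textit{Step 1. There is a maximum independent set $M$ with $\mu(J\sd M)\le2\eta$.}

Apply \eqref{eq:sections} with $L=n-1$. As $\Phi$ attains its maximum on all of $[\eta,1]$, for each $i$ there is a value of $x_i$ whose section has $d(J_y)<\eta$. After translating $J$, we may assume that this value is $0$ for every $i$. So in the slice $H_i=\{x:x_i=0\}$ there is a maximum independent set $M_i$ that differs from $J\cap H_i$ on less than an $\eta$ fraction of $H_i$. For $i<n$, write $M_i=\ell_i^{-1}(P)$, where $\ell_i$ is a form on $H_i$ in which $x_n$ has coefficient $1$.

Let $i,i'<n$ be distinct. The sets $M_i$ and $M_{i'}$ differ on less than a $2m\eta<1/m$ fraction of $H_i\cap H_{i'}$. By Lemma \ref{lem:max}(b) they coincide there, and by Lemma \ref{lem:max}(a) so do $\ell_i$ and $\ell_{i'}$. Hence all the $\ell_i$ have the same constant term, and the coefficient of $x_h$ in $\ell_i$ is the same for all $i\ne h$. Thus the $\ell_i$ are restrictions of a single form $\ell$ on $\Z_m^n$.

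Put $M=\ell^{-1}(P)$, $D=J\sd M$ and $z=\mu(D)$. For each $i<n$, the density of $D$ in $H_i$ is less than $\eta$. If $z>2\eta$, then $\sigma_i(\one_D)^2\ge\eta^2/m$ for all $i<n$, which contradicts \eqref{eq:bessel} since $n_0$ is large.

\medskip\noindent\textit{Step 2. For every $i\in[n]$ we have $\sigma_i(\one_D)\ge\eta/(2\sqrt{mn})$.}

Let $z_t$ be the density of $D$ in the slice $\{x_i=t\}$. Then $z_t\le mz\le1/(4m)$. By Lemma \ref{lem:max}(b), $M$ is the maximum independent set nearest to $J$, and the same holds for their sections in each slice. So \eqref{eq:sections} gives
\[
\E_t\Phi(z_t)<\left(1-\frac1{2n}\right)\Phi(z).
\]
If $z\le\eta/(2m)$, then all $z_t$ are at most $\eta/2$ and the left side equals $\Phi(z)$, which is absurd. Hence $\Phi(z)\ge\eta/(2m)$. By \eqref{eq:Phi} the left side is at least $\Phi(z)-\sigma_i(\one_D)^2/\eta$. Therefore $\sigma_i(\one_D)^2\ge\eta\Phi(z)/(2n)\ge\eta^2/(4mn)$.

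\medskip\noindent\textit{Step 3. A contradiction.}

Now leave the first $L=\lceil n^{3/4}\rceil$ coordinates free, and put $\rho=L/n$. By \eqref{eq:Phi} and \eqref{eq:sections}, $\E_yd(J_y)\le2\rho^\beta$. For each $y$, let $M'_y$ be a maximum independent set of $\Z_m^L$ nearest to $J_y$. Since $D_y=J_y\sd M_y$, we have
\[
\left|\one_{D_y}-\one_{M_y\sd M_y'}\right|=\one_{J_y\sd M'_y}.
\]
Lemmas \ref{lem:max}(c) and \ref{lem:level1} now give
\[
\sum_{i\le L}\sigma_i(\one_{D_y})\le1+C_p\sqrt{mL}\,d(J_y)^{1-1/p}.
\]
For $i\le L$, the triangle inequality gives $\sigma_i(\one_D)\le\E_y\sigma_i(\one_{D_y})$. We average over $y$, apply Step 2 and Jensen's inequality, and divide by $\sqrt L$, to obtain
\[
\frac{\eta}{2\sqrt m}\,\rho^{1/2}\le L^{-1/2}+2C_p\sqrt m\,\rho^{\beta'}.
\]
The left side has order $n^{-1/8}$. The terms on the right have orders $n^{-3/8}$ and $n^{-\beta'/4}$, and $\beta'>1/2$. This is impossible for large $n_0$. \qed

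\subsection{Expansion and sharpness}
We record the isoperimetric content of the theorem, although it is the theorem itself that we use later.

\begin{corollary}
Let $M$ be a maximum independent set and let $A\sub V\setminus M$ be independent, with $|A|\le m^{n-1}/4$. Then, with $\beta$ and $K$ as in Theorem \ref{thm:stab},
\[
|N(A)\cap M|\ge\left(1+\frac1{Kn^\beta}\right)|A|.
\]
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:stab} and Observation \ref{obs:near} to $A\cup(M\setminus N(A))$.
\end{proof}

\begin{remark}\label{rem:sharp}
Let $Q_t$ be the set of vertices with at most $t$ zero coordinates, so that $|Q_{t+1}\setminus Q_t|=O(m^n/\sqrt n)$. Let $M$ be a maximum independent set and let $M'=M+e_1$. The set $J_t=(M'\cap Q_t)\cup(M\setminus Q_{t+1})$ is independent. Since $|M'\cap Q_t|\ge|M\cap Q_{t-1}|$, we have $\alpha-|J_t|=O(m^n/\sqrt n)$. As $t$ runs from $-2$ to $n$, the set $J_t$ moves from $M$ to $M'$ in steps of size $o(m^n)$. By Lemma \ref{lem:max}(b), some $J_t$ has $\dist(J_t)=\Omega(m^n)$. So Theorem \ref{thm:stab} fails for $\beta<1/2$.
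\end{remark}

\section{Graph containers}\label{sec:cont}

From now on $n$ is large. Put $r=\lfloor qk/m\rfloor$; our assumptions give $b+r>0$.

Fix a phase $\bM$. A \textit{pattern} is a set $\gamma$ of pairs $(v,c)\in V\times[q]$ with $v\notin M_c$, such that no vertex occurs twice and each set $A_c(\gamma)=\{v:(v,c)\in\gamma\}$ is independent. Put
\[
A(\gamma)=\bigcup_cA_c(\gamma),\qquad\partial(v,c)=N(v)\cap M_c,\qquad\partial\gamma=\bigcup_{(v,c)\in\gamma}\partial(v,c).
\]
We call $\gamma$ \textit{$2$-linked} if $A(\gamma)$ is nonempty and $2$-linked. The \textit{components} of a pattern are its maximal $2$-linked subpatterns. The pattern of a configuration $\chi$ consists of the pairs $(v,\chi(v))$ with $v$ a defect.

In a configuration with pattern $\gamma$, each $v\notin A(\gamma)$ receives $0$ or a color $c$ with $v\in M_c\setminus N(A_c(\gamma))$. These choices never conflict, since each $M_c$ is independent. So the configurations with pattern $\gamma$ have total weight $Ww(\gamma)$, where
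\begin{equation}\label{eq:w}
w(\gamma):=\prod_{v\in A(\gamma)}\frac1{b+a_\bM(v)}\prod_{v\in\partial\gamma\setminus A(\gamma)}\left(1-\frac{|\{c:v\in M_c\cap N(A_c(\gamma))\}|}{b+a_\bM(v)}\right).
\end{equation}
Note that $w(\gamma)$ is the product of the weights of the components of $\gamma$.

Let $\cG(v,g)$ be the set of $2$-linked patterns $\gamma$ with $v\in A(\gamma)$ and $|\partial\gamma|=g$, and put $g_0=m^{n-1}/16$. The goal of this section is the following container lemma.

\begin{lemma}\label{lem:container}
For every $v\in V$ and $n\le g\le g_0$,
\[
\sum_{\gamma\in\cG(v,g)}w(\gamma)\le\exp\left[-\Omega\left(gn^{-2/3}\right)\right].
\]
\end{lemma}

\subsection{Preliminaries for the proof of Lemma \ref{lem:container}}
A form $\ell$ takes each of the values $\ell(v)\pm1$ on $n$ neighbors of $v$. Hence $|\partial(v,c)|\in\{n,2n\}$ when $v\notin M_c$. Since degrees are $2n$ and codegrees are at most $2$, every pattern satisfies
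\begin{equation}\label{eq:small}
|\gamma|\le2|\partial\gamma|\qquad\text{and}\qquad|\partial\gamma|\ge|\gamma|(n-|\gamma|).
\end{equation}
Each factor of the second product in \eqref{eq:w} is at most $\xi$. So, with $B=1/((b+r)\xi)$,
\begin{equation}\label{eq:wbound}
w(\gamma)\le B^{|\gamma|}\xi^{|\partial\gamma|}.
\end{equation}
We say that $\gamma$ \textit{lies in} a tuple $\bC$ if $A_c(\gamma)\sub C_c$ for all $c$. By \eqref{eq:wbound},
\begin{equation}\label{eq:crude}
\sum_{\gamma\text{ lies in }\bC,\ |\partial\gamma|\ge g}w(\gamma)\le(1+B)^{\sum_c|C_c\setminus M_c|}\,\xi^g.
\end{equation}

Next comes the local count. Taking $C=S\cup(M\setminus F)$ in it gives \eqref{eq:SF}.

\begin{proposition}\label{prop:local}
Every $C\sub V$ satisfies $|C|\le\alpha+e(C)/n$.
\end{proposition}

\begin{proof}
Let $\Lambda$ be a line. Deleting one end of each edge of $C\cap\Lambda$ leaves an independent set, so $|C\cap\Lambda|\le k+e(C\cap\Lambda)$. Sum this over the $nm^{n-1}$ lines. Each vertex lies on $n$ lines and each edge on one.
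\end{proof}

\begin{lemma}\label{lem:KW}
Let $S\sub C^0\sub V$, where $C^0\setminus S$ is independent, and let $h\ge\max\{|S|,n\}$. There is a family of $\exp[O(h\ln^2n/n)]$ sets $C\sub C^0$, each with $|C|\le\alpha+h/n$, such that every independent set $J\sub C^0$ is contained in one of them.
\end{lemma}

\begin{proof}
Fix an ordering of $V$. Given $J$, start with $C=C^0$ and $U=\emptyset$. While $|C|>\alpha+h/n$, let $v$ be the first vertex of $S\cap C$ with the largest number of neighbors in $C$. If $v\notin J$, delete $v$ from $C$. If $v\in J$, add $v$ to $U$ and delete $N(v)$ from $C$. Throughout, $J\sub C$.

Every edge inside $C$ meets $S$. By Proposition \ref{prop:local}, $v$ therefore has at least $e(C)/h\ge n(|C|-\alpha)/h>1$ neighbors in $C$. So the process terminates, and each addition to $U$ multiplies $|C|-\alpha$ by at most $1-n/h$. Initially $|C|-\alpha\le|S|\le h$, and hence $|U|\le1+(h/n)\ln n$.

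An examined vertex lies in $J$ exactly when it lies in the final set $U$. Thus $U$ determines the final set $C$. There are $\exp[O(h\ln^2n/n)]$ subsets of $S$ of the allowed size.
\end{proof}

For a tuple $\bC$, let $Z(\bC)$ be the total weight of the configurations with $\chi^{-1}(c)\sub C_c$ for all $c\in[q]$. Put
\[
u(\bC)=|\{v:a_\bC(v)\notin\{r,r+1\}\}|,\qquad\Delta(\bC)=u(\bC)+\sum_c\dist(C_c).
\]
Let $\tau=\ln\frac{b+r+1}{b+r}$. By the strict concavity of the logarithm, every $a\in\{0,\dots,q\}$ satisfies $b+a\le(b+r)e^{\tau(a-r)}$, with equality exactly when $a\in\{r,r+1\}$. Multiplying over all vertices and comparing with a phase, we find a constant $\theta>0$ such that
\begin{equation}\label{eq:prod}
Z(\bC)\le\prod_v(b+a_\bC(v))\le W\exp\Big[\tau\sum_c(|C_c|-\alpha)-\theta u(\bC)\Big].
\end{equation}
We may assume that $\theta\le\tau$ and $\theta\le1/(2q(b+q)^2)$.

\begin{lemma}\label{lem:weight}
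If $x\ge0$ and $|C_c|\le\alpha+x$ for all $c$, then
\[
Z(\bC)\le W\exp\left[O(x)-n^{-2/3}\Delta(\bC)\right].
\]
\end{lemma}

\begin{proof}
We may assume that the product in \eqref{eq:prod} is positive. Independently for each $v$, assign the value $0$ with probability $b/(b+a_\bC(v))$, and each color $c$ with $v\in C_c$ with probability $1/(b+a_\bC(v))$. Then $Z(\bC)$ is the product in \eqref{eq:prod} times the probability that the result is a configuration.

For each $c$, delete from $C_c$ the vertices of a maximal matching, and call the remaining independent set $J_c$. Each matching edge has both ends colored $c$ with probability at least $(b+q)^{-2}$, and for a given $c$ these events are independent. Using the color with the largest matching, we see that the result is a configuration with probability at most $\exp[-\theta\sum_c(|C_c|-|J_c|)]$. Now
\[
\tau(|C_c|-\alpha)-\theta(|C_c|-|J_c|)=(\tau-\theta)(|C_c|-\alpha)-\theta(\alpha-|J_c|)\le\tau x-\theta(\alpha-|J_c|),
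\]
and so
\[
Z(\bC)\le W\exp\Big[q\tau x-\theta u(\bC)-\theta\sum_c(\alpha-|J_c|)\Big].
\]
By Theorem \ref{thm:stab} with $\beta=3/5$,
\[
\dist(C_c)\le|C_c|-|J_c|+\dist(J_c)\le x+(1+Kn^{3/5})(\alpha-|J_c|)\le x+\theta n^{2/3}(\alpha-|J_c|).
\]
The lemma follows, since also $\theta\ge n^{-2/3}$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:container}}
We assign a tuple $\bC$ to each $\gamma\in\cG(v,g)$ in two stages.

First, let $\gamma'$ consist of the pair of $\gamma$ at $v$. As long as some $(u,c)\in\gamma$ has $|\partial(u,c)\setminus\partial\gamma'|>n/2$, add such a pair to $\gamma'$. At the end $|\gamma'|\le2g/n$, and $A(\gamma)$ is contained in
\[
S:=\{u\in V:|N(u)\cap\partial\gamma'|\ge n/2\}.
\]
Counting edges gives $|S|\le4g$. Every vertex of $A(\gamma)$ is within distance $2$ of $A(\gamma')$, so $A(\gamma')$ is a $6$-linked set containing $v$. Hence there are $\exp[O(g\ln n/n)]$ possibilities for $\gamma'$, and therefore for $S$.

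Second, for each $c$, apply Lemma \ref{lem:KW} with $C^0=M_c\cup S$ and $h=4g$ to the independent set $A_c(\gamma)\cup(M_c\setminus N(A_c(\gamma)))$, and let $C_c$ be its container. In all, $\exp[O(g\ln^2n/n)]$ tuples $\bC$ arise, and each satisfies
\[
|C_c|\le\alpha+4g/n,\qquad|C_c\setminus M_c|\le4g\le m^{n-1}/4.
\]
It is therefore enough to show that the patterns assigned to one tuple $\bC$ have total weight $\exp[-\Omega(gn^{-2/3})]$. Fix $\delta>0$ with $(1+B)^\delta\le\xi^{-1/2}$.

\smallskip\noindent\textit{Case 1.} $\sum_c|C_c\setminus M_c|\le\delta g$.

Every pattern assigned to $\bC$ lies in $\bC$, so \eqref{eq:crude} bounds the total by $\xi^{g/2}$.

\smallskip\noindent\textit{Case 2.} $\sum_c|C_c\setminus M_c|>\delta g$.

By Observation \ref{obs:near}, $\Delta(\bC)\ge\delta g$. If $\gamma$ is assigned to $\bC$, then every configuration with pattern $\gamma$ is counted in $Z(\bC)$. By Lemma \ref{lem:weight}, the total is thus at most
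\[
Z(\bC)/W\le\exp\left[O(g/n)-\delta gn^{-2/3}\right].
\]
This completes the proof. \qed

\section{Reduction to the phases}\label{sec:red}

Call a configuration \textit{near} a phase $\bM$ if its pattern $\gamma$ relative to $\bM$ satisfies $|\partial\gamma|\le g_0$.

\begin{lemma}\label{lem:global}
The configurations that are near no phase have total weight at most $W\exp[-\Omega(m^nn^{-5/6})]$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:KW} to each color class, with $S=C^0=V$ and $h=m^n$. We obtain $\exp[O(m^n\ln^2n/n)]$ tuples $\bC$, with $|C_c|\le\alpha+m^n/n$ for all $c$, such that every configuration is counted in some $Z(\bC)$. So it suffices to prove the stated bound inside one tuple. If $\Delta(\bC)\ge m^nn^{-1/6}$, it follows from Lemma \ref{lem:weight}.

Otherwise, let $M_c=\ell_c^{-1}(P)$ be a maximum independent set nearest to $C_c$, and let $\bM=(M_1,\dots,M_q)$. Then $u(\bM)\le\Delta(\bC)=o(m^n)$. On the other hand, $a_\bM$ is constant on the fibers of the affine map $(\ell_1,\dots,\ell_q):V\to\Z_m^q$, and every nonempty fiber has at least $m^{n-q}$ elements. Hence $u(\bM)=0$. Since $a_\bM$ has average $qk/m$, this means that $\bM$ is a phase. By \eqref{eq:crude}, the configurations counted in $Z(\bC)$ that are not near $\bM$ have total weight at most $W(1+B)^{\Delta(\bC)}\xi^{g_0}=We^{-\Omega(m^n)}$.
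\end{proof}

Note that there are at most $(m2^n)^q=e^{O(n)}$ phases.

\begin{lemma}\label{lem:overlap}
The configurations that have at most $m^n/n$ defects relative to each of two distinct phases have total weight at most $We^{-\Omega(m^n)}$.
\end{lemma}

\begin{proof}
There are $e^{o(m^n)}$ choices for the two phases $\bM,\bM'$ and for the union $E$ of the two sets of defects. Given these, the configuration is counted in $Z(\bC)$, where $C_c=(M_c\cap M_c')\cup E$. By Lemma \ref{lem:max}(b), $\sum_c(|C_c|-\alpha)\le2qm^n/n-m^{n-1}/2$. Now apply \eqref{eq:prod}.
\end{proof}

\section{Configurations near a phase -- proof of Theorems \ref{thm:main} and \ref{thm:structure}}\label{sec:near}

Fix a phase $\bM$. The polymers are the $2$-linked patterns $\gamma$ with $|\partial\gamma|\le g_0$, weighted as in \eqref{eq:w}. Two polymers $\gamma,\gamma'$ are compatible if $A(\gamma)$ and $A(\gamma')$ are at distance at least $3$. Let $\Xi_\bM\ge1$ be the partition function, and let $\cF_\bM$ be the set of configurations for which every component of the pattern is a polymer. Then $\cF_\bM$ has total weight $W\Xi_\bM$, and it contains every configuration near $\bM$. For a cluster $\Gamma$ put $\|\Gamma\|=\sum_i|\gamma_i|$, and define
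\begin{equation}\label{eq:Tj}
T_j(\bM)=\sum_{\|\Gamma\|=j}w(\Gamma).
\end{equation}
Fix $j\ge1$, and put $R=\xi^{-n}n^{-6}>1$.

\begin{lemma}\label{lem:sum}
For every $v\in V$, summing over polymers,
\[
\sum_{\gamma:\,v\in A(\gamma)}w(\gamma)e^{|\gamma|/n}R^{\min\{|\gamma|,j\}}=O(n^{-6}).
\]
\end{lemma}

\begin{proof}
\textit{Case 1.} $|\gamma|\le n/2$.

By \eqref{eq:small} and \eqref{eq:wbound}, the polymers of size $t$ contribute at most
\[
e^{O(t)}n^{2t-2}\xi^{t(n-t)}R^{\min\{t,j\}}.
\]
For $t\le j$ this is $O(n^{-4t-2})$, and for $j<t\le4j$ it is at most $n^{O(1)}\xi^n$. For $4j<t\le n/2$ we have $t(n-t)-jn\ge tn/4$, so it is at most $(O(n^2)\xi^{n/4})^t$. The sum over $t$ is $O(n^{-6})$.

\smallskip\noindent\textit{Case 2.} $|\gamma|>n/2$.

Applying \eqref{eq:small} to $\lfloor n/2\rfloor$ of the pairs gives $|\partial\gamma|\ge n^2/5$. By Lemma \ref{lem:container} and the bound $|\gamma|\le2|\partial\gamma|$, these polymers contribute at most
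\[
R^j\sum_{g\ge n^2/5}\exp\left[2g/n-\Omega\left(gn^{-2/3}\right)\right]=e^{-\Omega(n^{4/3})}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:tail}
We have $\ln\Xi_\bM=T_1(\bM)+\dots+T_{j-1}(\bM)+O(m^nR^{-j})$.
\end{lemma}

\begin{proof}
Take $f(\gamma)=|\gamma|/n$ and $\psi(\gamma)=\min\{|\gamma|,j\}\ln R$. A polymer incompatible with $\gamma$ uses one of the at most $5n^2|\gamma|$ vertices within distance $2$ of $A(\gamma)$. So Lemma \ref{lem:sum} verifies the hypothesis of Theorem \ref{thm:KP}.

If $\|\Gamma\|\ge j$, then $\sum_i\psi(\gamma_i)\ge j\ln R$. Also, every cluster is incompatible with one of the at most $qm^n$ polymers of size $1$. Hence $\sum_{\|\Gamma\|\ge j}|w(\Gamma)|\le qm^nR^{-j}/n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\cF'_\bM$ be the set of configurations in $\cF_\bM$ with at most $m^n/n$ defects. By Lemma \ref{lem:sum}, the weight of $\cF_\bM\setminus\cF'_\bM$ is at most
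\begin{equation}\label{eq:LD}
We^{-m^n/n^2}\prod_\gamma\left(1+w(\gamma)e^{|\gamma|/n}\right)\le W\exp\left[-m^n/n^2+O(m^n/n^6)\right].
\end{equation}
Together with Lemmas \ref{lem:global} and \ref{lem:overlap}, this shows that, outside a set of weight $We^{-\Omega(m^n/n^2)}$, every configuration lies in exactly one $\cF_\bM$, and it lies in the corresponding $\cF'_\bM$. As there are $e^{O(n)}$ phases and $\Xi_\bM\ge1$,
\begin{equation}\label{eq:Z}
Z=\left(1\pm e^{-\Omega(m^n/n^2)}\right)W\sum_\bM\Xi_\bM.
\end{equation}
The theorem now follows from Lemma \ref{lem:tail}, since $m^nR^{-j}=n^{6j}(m\xi^j)^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
By the previous proof and Lemma \ref{lem:overlap}, with probability $1-e^{-\Omega(m^n/n^2)}$ we have $\chi\in\cF'_\bM$ for some $\bM$, and $\chi$ has more than $m^n/n$ defects relative to every other phase. The configurations in $\cF_\bM$ that have a given polymer $\gamma$ as a component have weight at most $W\Xi_\bM w(\gamma)$. By Lemma \ref{lem:sum}, $\sum_{|\gamma|\ge j}w(\gamma)\le m^nR^{-j}=e^{-\Omega(n)}$. Sum over $\bM$ and use \eqref{eq:Z}.
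\end{proof}

\section{Contribution from small clusters -- proof of Theorems \ref{thm:ind} and \ref{thm:col}}\label{sec:comp}

\begin{proof}[Proof of Theorem \ref{thm:ind}]
Here $q=b=1$, $\xi=1/2$ and $W=2^\alpha$. The phases are the $m2^{n-1}$ maximum independent sets, which are all equivalent under automorphisms of the torus. So let $V_t=\{x:\sum_ix_i=t\}$ and $M=\bigcup_{t\in P}V_t$. A pattern is an independent set $A\sub V\setminus M$, and its weight is $2^{-|N(A)\cap M|}$. A single vertex $v$ has weight $w_v=2^{-n}$ if $v\in V_k\cup V_{-k}$, and $w_v=4^{-n}$ if it lies in one of the other $k-1$ layers outside $M$. Hence
\[
T_1=(m/2)^{n-1}+(k-1)m^{n-1}4^{-n}.
\]
For $m=3$, Theorem \ref{thm:main} with $j=2$ gives the result.

Let $m\ge5$. A cluster of size $2$ is either an ordered pair of incompatible single vertices $u,v$, with weight $-w_uw_v/2$, or one polymer of size $2$. Therefore
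\[
T_2=-\frac12\sum_vw_v^2-\sum_{\{u,v\}\text{ adjacent}}w_uw_v+\sum_{\{u,v\}\text{ at distance }2}\left(2^{|N(u)\cap N(v)\cap M|}-1\right)w_uw_v,
\]
where all vertices range over $V\setminus M$. The terms that involve a vertex outside $V_k\cup V_{-k}$ add up to $O(n^2(m/8)^n)$. The set $V_k\cup V_{-k}$ has $2m^{n-1}$ vertices and spans $nm^{n-1}$ edges. Since $V_{k-1}\ne V_{1-k}$, its pairs with a common neighbor in $M$ are $\{y+e_i,y+e_h\}$ with $y\in V_{k-1}$, and $\{y-e_i,y-e_h\}$ with $y\in V_{1-k}$, where $i\neq h$. In each case $y$ is the only such neighbor. Thus
\[
T_2=\big(-1-n+n(n-1)\big)m^{n-1}4^{-n}+O\left(n^2(m/8)^n\right).
\]
Now apply Theorem \ref{thm:main} with $j=3$.
\end{proof}

For colorings we need to know the phases. Call a parallel class \textit{balanced} in $\bM$ if its $m$ members occur equally often in $\bM$, possibly not at all.

\begin{lemma}\label{lem:phases}
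Phases exist for all $m$ and $q$. In every phase, all but at most one of the parallel classes are balanced.
\end{lemma}

\begin{proof}
The sets $P+2kc$, $c\in[q]$, together list $qk$ consecutive terms of a progression with difference $2$. They therefore cover $\Z_m$ as evenly as possible, and their preimages under any form make up a phase.

Now let $\bM$ be a phase. For a parallel class $\Pi$, put $f_\Pi=\sum_{c:M_c\in\Pi}\one_{M_c}$. These functions are pairwise independent by \eqref{eq:indep}. Let $\omega(x)=\{x\}(1-\{x\})$, where $\{x\}$ is the fractional part. Every integer-valued $f$ satisfies $\Var f\ge\omega(\E f)$, with equality for $f=a_\bM$. For $x,y\in[0,1)$, the difference $\omega(x)+\omega(y)-\omega(x+y)$ equals $2xy$ if $x+y\le1$, and $2(1-x)(1-y)$ otherwise. So $\omega$ is subadditive, strictly when both arguments are nonintegers. We get
\[
\omega(\E a_\bM)=\Var a_\bM=\sum_\Pi\Var f_\Pi\ge\sum_\Pi\omega(\E f_\Pi)\ge\omega(\E a_\bM),
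\]
and equality must hold throughout. Hence at most one $f_\Pi$ has noninteger mean, and all the others are constant.

Finally, regard a constant $f_\Pi$ as a function on $\Z_m$, by means of a form of its class. The sum $f_\Pi(t)+f_\Pi(t+1)$ equals $|\{c:M_c\in\Pi\}|$ minus the multiplicity of the member of $\Pi$ that misses the edge $\{t,t+1\}$. So all the multiplicities are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:col}]
Here $m=3$, $b=0$, $\xi=1/2$ and $W=2^{(q-3)3^{n-1}}$, and we apply Theorem \ref{thm:main} with $j=2$. Each parallel class partitions $V$ into three sets. By \eqref{eq:w}, a single pair $(v,c)$ has weight $2^{-n}/a_\bM(v)$ if $a_\bM=2$ on all of $\partial(v,c)$, and weight $0$ otherwise. If $\ell$ is a form whose class does not contain $M_c$, then $\ell$ takes exactly the two values $\ell(v)\pm1$ on $\partial(v,c)$. Call a phase \textit{aligned} if it uses only one class. By Lemma \ref{lem:phases}, every other phase consists of the three sets of one class and $q-3$ distinct sets of another.

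\smallskip\noindent\textit{Case $q=4$.} The aligned phases have multiplicities $2,1,1$, and there are $36\cdot2^{n-1}$ of them. Only the two colors on the doubled set contribute to $T_1$, each giving $2\cdot3^{n-1}2^{-n}$, so $T_1=\frac43(3/2)^n$. In any other phase, only the color that is alone in its class contributes, so $T_1=\frac23(3/2)^n$. As there are $e^{O(n)}$ phases, those that are not aligned are negligible.

\smallskip\noindent\textit{Case $q=5$.} In every phase, $a_\bM=2-\one_{M^*}$ for a maximum independent set $M^*$. A color whose set is parallel to $M^*$ and different from it contributes $(1+\frac12)3^{n-1}2^{-n}=\frac12(3/2)^n$. The $90\cdot2^{n-1}$ aligned phases have four such colors, and the fifth contributes nothing, so $T_1=2(3/2)^n$. Any other phase has two such colors. For its remaining three colors, $(v,c)$ has positive weight only if $v\in M^*$, and together they contribute $2\cdot3^{n-1}2^{-n}$. So $T_1=\frac53(3/2)^n$, and these phases are negligible.

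\smallskip\noindent\textit{Case $q=6$.} Now $a_\bM=2$ everywhere, so every phase has $T_1=6\cdot2\cdot3^{n-1}2^{-n-1}=2(3/2)^n$. The number of phases is
\[
720\binom{2^{n-1}}2+90\cdot2^{n-1}=\left(1+O(2^{-n})\right)90\cdot4^n.\qedhere
\]
\end{proof}

\end{document}
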